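\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,amsthm}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant group orderings and negative eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the criterion of Linnell, Rhemtulla
and Rolfsen for an automorphism of a residually torsion-free nilpotent
group to preserve a bi-ordering. The usual lexicographic ordering for
positive eigenvalues still works in their setting, provided that the
negative eigenvalues are given the least significant coordinates.
\end{abstract}

\section{Introduction}

We are concerned with groups $G$ which are \emph{residually
torsion-free nilpotent}, meaning that every nontrivial element survives
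in some torsion-free nilpotent quotient. A \emph{bi-ordering} of $G$ is
a strict total ordering preserved by left and right multiplication. To
give one is the same as to give its \emph{positive cone}, a subset $P$
such that
\begin{enumerate}[\normalfont(1)]
\item $G$ is the disjoint union of $P$, $\{1\}$ and $P^{-1}$;
\item $P$ is closed under conjugation;
\item $P$ is closed under multiplication.
\end{enumerate}
Here $g<h$ means that $g^{-1}h\in P$. The ordering is \emph{invariant}
under an automorphism $\theta$ if $g<h$ implies $\theta(g)<\theta(h)$,
or equivalently if $\theta(P)\subseteq P$.

Such orderings arise in topology, because a bundle over the circle has
bi-orderable fundamental group exactly when the monodromy preserves a
bi-ordering of the group of the fibre. Perron and Rolfsen
\cite[Theorem 2.6]{PR} constructed an invariant bi-ordering for any
automorphism of a finitely generated free group whose eigenvalues on
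the abelianization are all positive. Linnell, Rhemtulla and Rolfsen
\cite{LRR} found that certain negative eigenvalues can be allowed, and
introduced the following notion for the purpose.

\begin{Def}\label{Dspecial}
A monic polynomial $f\in\mathbb{Q}[X]$ is \emph{special} if its roots
are real and each of its monic irreducible factors either has only
positive roots, or has negative constant term and degree a power of an
odd prime.
\end{Def}

Write $G_2^r$ for the subgroup of elements having a positive power in
$[G,G]$. The next result is their main theorem
\cite[Proposition 3.4]{LRR}.

\begin{Thm}\label{Tmain}
Let $\theta$ be an automorphism of a residually torsion-free nilpotent
group $G$. Suppose that $(G/G_2^r)\otimes\mathbb{Q}$ is finite
dimensional, and that all the complex eigenvalues of $\theta$ on this
space are roots of a special polynomial $f$. Then $G$ admits a
$\theta$-invariant bi-ordering.
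\end{Thm}

The proof in \cite{LRR} breaks each factor of a central series into
rationally irreducible pieces. It identifies these with subgroups of
$\mathbb{R}$, using the structure theorem for $\mathbb{Q}[X]$-modules
and a positive Galois conjugate of each eigenvalue. It then reassembles
the orderings on the factors, on the nilpotent quotients, and finally
on $G$. The positive conjugates come from an induction on the
irreducible factors of $f$. We know of no other proof of the full
statement. The later criteria of Chiswell, Glass and Wilson
\cite[Theorem B]{CGW} and of Cai, Clay and Rolfsen
\cite[Proposition 3.2]{CCR} extend the case of positive eigenvalues.

Our point is that no decomposition into irreducible pieces is needed,
and the ordering can be written down at once. On each central factor,
make $\theta$ upper triangular over $\mathbb{R}$ with the negative
eigenvalues listed first, and take the sign of the last nonzero
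coordinate. This sign can be changed by $\theta$ only inside the
subspace belonging to the negative eigenvalues, and that subspace
contains no nonzero rational vector. The latter fact follows from the
single product \eqref{EN}, which replaces the induction on the factors
of $f$.

Ordering by a triangular basis is the familiar method for positive
eigenvalues \cite{PR,CCR}. From \cite{LRR} we keep the use of the
rational lower central series, and the idea of multiplying conjugates
over a Sylow subgroup of odd order. We assume no result from these
papers. Example \ref{E15}, which is not part of the proof, shows that
the prime power hypothesis behind the Sylow argument cannot be
weakened to oddness.

\section{Odd products of Galois conjugates}

Fix a special polynomial $f$, and let $S$ be the set of all finite
products of its roots, repetitions allowed. The elements of $S$ are
nonzero real numbers. The following is a form of
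\cite[Lemma 3.2]{LRR}.

\begin{Lem}\label{Lpositive}
Let $T$ be an endomorphism of a nonzero finite dimensional
$\mathbb{Q}$-vector space. If all the eigenvalues of $T$ lie in $S$,
then one of them is positive.
\end{Lem}

\begin{proof}
Let $K\subseteq\mathbb{R}$ be the splitting field of $f$, with Galois
group $A$ over $\mathbb{Q}$. Let $f_1,\dots,f_r$ be the monic
irreducible factors of $f$ which have a negative root. Then $\deg f_i$
is a power of an odd prime $p_i$, and the product of the roots of $f_i$
is $-f_i(0)>0$. Choose a Sylow $p_i$-subgroup $A_i$ of $A$. It is
transitive on the roots of $f_i$: if $B\le A$ is the stabilizer of a
root, then $\deg f_i=|A:B|$ divides $|A:A_i|\,|A_i:A_i\cap B|$, and so
divides the orbit length $|A_i:A_i\cap B|$. For $x\in K$ put
\begin{equation}\label{EN}
N(x)=\prod_{(\sigma_1,\dots,\sigma_r)\in A_1\times\dots\times A_r}
\sigma_1\cdots\sigma_r(x),
\end{equation}
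with $N(x)=x$ if $r=0$.

We claim that $N(\alpha)>0$ for every root $\alpha$ of $f$. This is
clear if all the conjugates of $\alpha$ are positive. Otherwise
$\alpha$ is a root of some $f_i$. When $\sigma_i$ runs through $A_i$
and the other $\sigma_j$ are held fixed,
$\sigma_1\cdots\sigma_r(\alpha)$ runs through all the roots of $f_i$
equally often. Hence $N(\alpha)$ is a power of $-f_i(0)$, as required.

Since $N$ is multiplicative, it is positive on $S$. Now let $\lambda$
be an eigenvalue of $T$. Its conjugates are also eigenvalues, because
$T$ is rational. Thus the positive number $N(\lambda)$ is a product of
an odd number of eigenvalues, namely $|A_1|\cdots|A_r|$, and these
cannot all be negative.
\end{proof}

\section{Orderings from triangular bases}

Let $G$, $\theta$ and $f$ be as in Theorem \ref{Tmain}. We use the
rational lower central series in the recursive form of Stallings
\cite{Stallings}: set $\Gamma_1=G$, and let $\Gamma_{n+1}/[G,\Gamma_n]$
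be the torsion subgroup of the abelian group $\Gamma_n/[G,\Gamma_n]$.
These subgroups are characteristic, and $\Gamma_2=G_2^r$. The natural
homomorphism
\[
\pi_n\colon\Gamma_n\longrightarrow
V_n:=(\Gamma_n/\Gamma_{n+1})\otimes\mathbb{Q}
\]
has kernel $\Gamma_{n+1}$ and is constant on conjugacy classes of $G$.
Also $\theta$ induces a linear map $T_n$ of $V_n$ with
$\pi_n\theta=T_n\pi_n$.

The next two facts are standard (compare \cite[5.2.5]{Robinson} and
\cite[\S3]{LRR}), and we prove them only for completeness.

\begin{Lem}\label{Lseries}
\begin{enumerate}[\normalfont(a)]
\item $\bigcap_n\Gamma_n=1$.
\item Each $V_n$ is finite dimensional, and the eigenvalues of $T_n$
lie in $S$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $g\ne1$, and take a torsion-free nilpotent quotient in which
$g$ survives. The upper central factors of a torsion-free nilpotent
group are torsion free \cite[5.2.19]{Robinson}. Taking preimages, we
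get a series $G=H_1\ge\dots\ge H_c$ with $g\notin H_c$,
$[G,H_n]\le H_{n+1}$ and $H_n/H_{n+1}$ torsion free. The last two
properties show that $\Gamma_n\le H_n$ implies
$\Gamma_{n+1}\le H_{n+1}$. Hence $g\notin\Gamma_c$.

(b) This is the hypothesis when $n=1$. The map
$G\times\Gamma_n\to V_{n+1}$ given by $(x,y)\mapsto\pi_{n+1}([x,y])$ is
a homomorphism in each variable, by the identities
$[xz,y]=[x,y]^z[z,y]$ and $[x,yz]=[x,z][x,y]^z$. It vanishes for
$x\in\Gamma_2$ because $V_{n+1}$ is torsion-free abelian, and for
$y\in\Gamma_{n+1}$ because $[G,\Gamma_{n+1}]\le\Gamma_{n+2}$. So it
induces a linear map $V_1\otimes V_n\to V_{n+1}$, which is onto since
$\Gamma_{n+1}/[G,\Gamma_n]$ is a torsion group. Thus $T_{n+1}$ is a
quotient of $T_1\otimes T_n$, each of whose eigenvalues is an
eigenvalue of $T_1$ times one of $T_n$. The result follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
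For each $n$, the eigenvalues of $T_n$ are real and nonzero. We may
therefore choose a basis $e_1,\dots,e_d$ of
$V_n\otimes_{\mathbb{Q}}\mathbb{R}$ in which $T_n$ is upper triangular,
with diagonal entries
\[
\lambda_1,\dots,\lambda_k<0,\qquad \lambda_{k+1},\dots,\lambda_d>0
\qquad(0\le k\le d).
\]
Call a nonzero vector \emph{positive} if its last nonzero coordinate is
positive. A sum of two positive vectors is positive. Each $g\ne1$ lies
in $\Gamma_n\setminus\Gamma_{n+1}$ for a unique $n$; write
$\bar g=\pi_n(g)\ne0$, and define
\[
P=\{g\ne1\mid \bar g\text{ is positive}\}.
\]
Inverting $g$ negates $\bar g$, and conjugating $g$ leaves $\bar g$
unchanged. For $g,h\in P$ we have $gh\ne1$, and $\overline{gh}$ is one
of $\bar g$, $\bar h$ and $\bar g+\bar h$. So $P$ is the positive cone
of a bi-ordering.

Now $V_n\cap(\mathbb{R}e_1+\dots+\mathbb{R}e_k)$ is a $T_n$-invariant
$\mathbb{Q}$-subspace of $V_n$, on which every eigenvalue is among the
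negative numbers $\lambda_1,\dots,\lambda_k\in S$. By Lemma
\ref{Lpositive} it is zero. Hence the last nonzero coordinate of
$\bar g$ always occurs in a position $j>k$. Passing to
$\overline{\theta(g)}=T_n\bar g$ multiplies this coordinate by
$\lambda_j>0$ and leaves the later coordinates zero. Therefore
$\theta(P)\subseteq P$.
\end{proof}

\begin{Ex}
Suppose that $T_1$ has characteristic polynomial $X^3-3X-1$, an example
from \cite{LRR}. The eigenvectors for the two negative roots span a
real plane, on which $T_1$ reverses the lexicographic ordering. However
this plane meets $V_1\cong\mathbb{Q}^3$ only at the origin. The
positive elements of $V_1$ are just the rational points on one side of
the plane, and $T_1$ preserves each side.
\end{Ex}

\begin{Ex}\label{E15}
Theorem \ref{Tmain} becomes false if ``a power of an odd prime'' is
replaced by ``odd'' in Definition \ref{Dspecial}.

First note that the monic rational sextics with Galois group $S_6$ are
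dense among monic real sextics. Indeed, fix a monic integer sextic
whose irreducible factors modulo $2$, $3$ and $5$ have degrees $(6)$,
$(1,5)$ and $(1,2,3)$, and alter its lower coefficients by elements of
the dense set $30\mathbb{Z}[1/7]$. By Dedekind's theorem these three
patterns occur as cycle types in the Galois group. That group is then
doubly transitive and contains a transposition, so it is $S_6$.

Choose such a sextic with real roots $r_1,\dots,r_6$ very close to
$-32$, $-4$, $-2$, $-1$, $8$, $16$, and let $K$ be its splitting field.
The fifteen sums $r_i+r_j$ with $i<j$ are distinct and conjugate; eight
are negative and seven are positive. Hence
\[
f(X)=\prod_{i<j}(X-r_i-r_j)
\]
is irreducible over $\mathbb{Q}$ of degree $15$, with real roots and
negative constant term. For $i=1,\dots,6$ the products
$\beta_i=\prod_{j\ne i}(r_i+r_j)$ have respectively $5,3,3,3,1,1$
negative factors, so all six are negative. They are permuted by $S_6$,
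so some positive multiple $\sum_{k=0}^6c_kX^k$ of $\prod_i(X-\beta_i)$
has positive integer coefficients.

Let $G$ be the torsion-free nilpotent group of $6\times6$ upper
unitriangular matrices over $K$. Let $\theta(g)=DgD^{-1}$, where
$D=\operatorname{diag}(d_1,\dots,d_6)$ and $d_j/d_{j+1}=r_1+r_{j+1}$.
Then $G/G_2^r\cong K^5$ has finite rank, and $\theta$ multiplies each
coordinate by a root of $f$, so its eigenvalues there are roots of $f$.
On the centre of $G$, which is a copy of $K$, it acts as multiplication
by $d_1/d_6=\beta_1$. Thus
\[
\prod_{k=0}^6\theta^k(z)^{c_k}=1
\]
for every central element $z$. In a $\theta$-invariant bi-ordering we
could take $z>1$, and this product would be greater than $1$. So no
such ordering exists.
\end{Ex}

\end{document}
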